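# Stable Identification of Parametric Linear Systems with a Linear Time–Bandwidth Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-varying linear system made of $K$ delay–Doppler shifts can be identified from one probe. Bajwa, Gedalyahu and Eldar proved this for sufficiently underspread systems, without noise, using a time–bandwidth product of order $K^2$. This paper shows that a root-mean-square time–bandwidth product of order $K$ suffices for *stable* identification throughout the underspread regime. One explicit pulse train preserves, to within a factor $1\pm\varepsilon$, the mean-square distance between any two $K$-path systems. No grid, separation, amplitude model or narrowband approximation is assumed. Polynomial-time procedures recover the system exactly in the absence of noise and obey explicit error bounds in its presence. For overspread systems, a product of order $K\log^6K$ gives the same distance preservation, and no probe achieves it at linear scale.

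**Index Terms:** Delay–Doppler estimation, restricted isometry, super-resolution radar, system identification, Zak transform.

## I. Introduction

Multipath channels and radar scenes act on a transmitted signal by delaying it and shifting its frequency. With $K$ paths or targets, the response to a probe $x$ is

$$
\mathcal Hx=\sum_{k=1}^K\alpha_kS_{\lambda_k}x,\qquad S_{(\tau,\nu)}x(t)=e^{j2\pi\nu t}x(t-\tau).\tag{1}
$$

The task is to learn $\mathcal H$ from one response while spending little time and bandwidth. For systems without parametric structure, feasibility depends on whether the delay–Doppler support has area below one (*underspread*) or above one (*overspread*) [2], [3].

Bajwa, Gedalyahu and Eldar [1] identify (1) in polynomial time when the time–bandwidth product is at least $2\pi(K+1)^2$, with bandwidth in radians per second. The pairs $\lambda_k$ may be arbitrarily close. However, the area must be much smaller than one, the Doppler phase is treated as constant over each pulse, and noise is studied only numerically.

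Later work lowered the cost in two ways. Algebraic methods use chirps [4] or Gaussians [5], [6]. In particular, a single Gaussian pulse turns (1) into a sum of exponentials [5], so $2K$ noiseless samples suffice. That reduction can be very ill conditioned, and so the real question is how much time–bandwidth product *stability* requires. The second group of results restricts the scene, by placing the pairs on a grid [8] or separating them [7], [9].

We remove these restrictions. We prove a two-sided stability bound, with constants close to one, for all $K$-path underspread systems at a time–bandwidth product of order $K$. To our knowledge, no such bound was known even with additional logarithmic factors. We also show that area one is the threshold for this linear law.

Several ingredients are borrowed. The probe is the Gaussian-filtered pulse train used in Zak-OTFS radar [10], also known as an approximate Gottesman–Kitaev–Preskill state [11]. The use of the Zak transform comes from operator sampling [3]. The main new step bounds the aliasing error relative to the size of the *system*, however strongly its paths cancel. It uses a zero-counting comparison for exponential sums in the style of Borwein and Erdélyi [12].

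Section II states the results. Section III describes the recovery procedure, and Section IV proves its guarantees. Section V treats overspread systems. Section VI compares the results with earlier work, and Section VII applies them to radar.

Throughout, $\|\cdot\|$ is the $L^2$, Euclidean or operator norm, and $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. A star denotes an adjoint. The constant $C$ may change from line to line.

## II. Problem Formulation and Main Results

We observe $y=\mathcal Hx+w$, where $w\in L^2(\mathbb R)$ is arbitrary. The pairs $\lambda_k=(\tau_k,\nu_k)$ are distinct and the $\alpha_k$ are nonzero. Our standing assumption is the following.

**[A1]** Every pair lies in $[0,\tau_{max}]\times[-\nu_{max}/2,\nu_{max}/2]$.

After shifting the receiver's clock and changing the unit of time, we may assume

$$
\lambda_k\in Q=[-a/2,a/2]^2,\qquad a=\sqrt{\tau_{max}\nu_{max}}.
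$$

The duration $\mathcal T$ and bandwidth $\mathcal W$ of $x$ are $\sqrt{4\pi}$ times the standard deviations of its normalized energy densities in time and in frequency (hertz). Then $\mathcal{TW}\ge1$, and a rectangular envelope of length $T_0$ has $\mathcal T\approx1.02\,T_0$.

Individual parameters cannot be uniformly stable when pairs collide, so we first measure error at the level of the system. For $L\ge3$, let $R$ be a Gaussian time gate followed by a Gaussian low-pass filter:

$$
Rf(t)=\sqrt2\int e^{-\pi L(t-s)^2}e^{-\pi s^2/L}f(s)\,ds.
$$

With $\xi$ denoting white Gaussian noise, define

$$
\|\mathcal H\|_L^2=\|\mathcal HR\|_{HS}^2=\mathbb E\|\mathcal H(R\xi)\|^2.
$$

This is the mean output energy over random signals of duration and bandwidth about $\sqrt L$. Thus $\|\mathcal H-\mathcal H'\|_L^2$ is the mean-square error made when $\mathcal H'$ is used to predict $\mathcal H$ on that window. A single path has norm $|\alpha_1|$.

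Our probe is the pulse train

$$
x(t)=\sqrt2\sum_{n\in\mathbb Z}e^{-\pi n^2/L}e^{-\pi L(t-n)^2}.\tag{2}
$$

For parameter estimates, we describe the conditioning of the scene by

$$
\sigma^2=\text{the smallest eigenvalue of }\big[e^{-L|\lambda_k-\lambda_l|^2/2}\big]_{k,l}.
$$

This number is always positive, and Section VII bounds it explicitly.

**Theorem 1 (Underspread Systems).** *Let $a<1$, $0<\varepsilon\le1/10$, $\gamma=\sqrt{\ln(6/\varepsilon)}$, and*

$$
L\ \ge\ \frac{4\big(\sqrt{2K}+1+\gamma\big)^2}{\pi(1-a)^2}.\tag{3}
$$

*The probe (2) has $\mathcal{TW}<L+1$. The following hold for all systems $\mathcal H,\mathcal H'$ with at most $K$ paths in $Q$.*

*(i) Distances are preserved:*

$$
(1-\varepsilon)\|\mathcal H-\mathcal H'\|_L\le\|\mathcal Hx-\mathcal H'x\|\le(1+\varepsilon)\|\mathcal H-\mathcal H'\|_L.\tag{4}
$$

*(ii) If $w=0$, then $\mathcal H$ is recovered exactly, in polynomial time, from $2K$ samples of $y$.*

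*(iii) From $O(L^2)$ linear measurements of $y$, a linear estimator produces an operator $\widehat G$ with*

$$
\|\widehat G-\mathcal HR\|_{HS}\le\eta:=\|w\|+\varepsilon\|\mathcal H\|_L.
$$

*(iv) Suppose that $\mathcal H$ has exactly $K$ paths and $\theta:=\eta/(\sigma^2\min_k|\alpha_k|)\le1/4$. From the same measurements, in time polynomial in $L$, one obtains $K$ points in the union of the discs of radius $62\theta$ about the $\lambda_k$. Each connected component of this union contains equally many estimates and true pairs.*

For fixed $\varepsilon$, the right side of (3) is $(8/\pi+o(1))K/(1-a)^2$. Higher accuracy costs an additive term: $L=O_a(K+\ln(1/\varepsilon))$ suffices. By (4), any $K$-path system that fits $y$ at least as well as $\mathcal H$ is within $2\|w\|/(1-\varepsilon)$ of it. As in [1], running times treat eigenvalue and singular value decompositions as polynomial-time operations.

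**Theorem 2 (Overspread Systems).**

*(i) There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le1/2$, $a\le L$ and $L\ge C\varepsilon^{-2}K\ln^6L$. With probability at least $1/2$, the probe $x=R\xi$ has $\mathcal{TW}\le CL$ and satisfies (4) for all systems with at most $K$ paths in $Q$.*

*(ii) For every $a>1$ and $\kappa\ge1$ there are $C'$ and $L_0$ with the following property. Suppose that $L\ge L_0$ and that some unit-energy probe satisfies $\|\mathcal Hx\|\ge\|\mathcal H\|_L/\kappa$ for all systems with at most $K$ paths in $Q$. Then*

$$
K\le C'L/(\ln L)^{3/10}.
$$

*Remark 1.* The probes in [1] are finite trains of bandlimited pulses, measured by their supports, whereas (2) has Gaussian tails. To obtain a probe of the former kind, keep the terms $|n|\le b\sqrt L$ and restrict the pulse spectrum to $|f|\le b\sqrt L$. By the triangle inequality, $x$ changes by at most $CL^{1/4}e^{-\pi b^2}$ in norm. Hence, for $0<\vartheta<1$, parts (iii) and (iv) of Theorem 1 hold at a support product $O(L\ln(L/\vartheta))$, with $\vartheta\sum_k|\alpha_k|$ added to $\eta$. Parts (i) and (ii) use the untruncated probe.

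## III. Polynomial-Time Identification

The kernel of $\mathcal HR$ is

$$
h(t,s)=\sqrt2\,e^{-\pi s^2/L}\sum_k\alpha_ke^{j2\pi\nu_kt}e^{-\pi L(t-s-\tau_k)^2},
$$

and the response to (2) is $\mathcal Hx(t)=\sum_nh(t,n)$. Define the *delay–Doppler image*

$$
F(u,v)=\int h(u+s,s)e^{-j2\pi vs}ds=\sum_k\alpha_kF_{\lambda_k}(u,v),
$$

where

$$
F_{(\tau,\nu)}(u,v)=\sqrt{2L}\,e^{j2\pi\nu u}e^{-\pi L[(u-\tau)^2+(v-\nu)^2]}.
$$

The map $h\mapsto F$ is unitary, so $\|F\|=\|\mathcal H\|_L$. The commuting operators

$$
A_1=u+\frac{\partial_u}{2\pi L},\qquad A_2=v+\frac{\partial_v}{2\pi L},\qquad B=A_1+j(1-1/L)A_2
$$

have $F_{(\tau,\nu)}$ as an eigenvector, with eigenvalues $\tau+j\nu/L$, $\nu$ and $\tau+j\nu$, respectively.

Let $e_n$, $n\in\mathbb N_0^2$, be the tensor Hermite basis scaled so that $e_0=F_{(0,0)}$. The operator $\sqrt{\pi L}A_i$ lowers $n_i$ by one and multiplies by $\sqrt{n_i}$. The *coherent states* are

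$$
\varphi_z=e^{-|z|^2/2}\sum_n\frac{z^n}{\sqrt{n!}}e_n,\qquad z\in\mathbb C^2.
$$

Up to phases, they are the time–frequency shifts of $e_0$. With $d\mu=\pi^{-2}dz$, they satisfy [13]

$$
\langle\varphi_z,\varphi_{z'}\rangle=e^{z\cdot\bar z'-|z|^2/2-|z'|^2/2},\qquad \int\langle\,\cdot\,,\varphi_z\rangle\varphi_z\,d\mu(z)=I.\tag{5}
$$

Comparing eigenvalues gives

$$
F=\sum_k\beta_k\varphi_{z_k},\qquad|\beta_k|=|\alpha_k|,\qquad z_k=\sqrt{\pi L}\,(\tau_k+j\nu_k/L,\ \nu_k).
$$

### A. The Sampling Stage

The Zak transform $Zy(u,v)=\sum_ny(u+n)e^{-j2\pi nv}$ is unitary from $L^2(\mathbb R)$ to $L^2(\Omega)$, where $\Omega=[-\frac12,\frac12]^2$. Let $N=\lceil600L\rceil$, and let $P_N$ project onto the span of the $e_n$ with $n_1,n_2<N$. The receiver forms

$$
\widehat F=P_N(1_\Omega Zy).
$$

Its $N^2$ coefficients are inner products of $y$ with fixed templates. The estimate $\widehat G$ is the operator whose delay–Doppler image is $\widehat F$.

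### B. The Recovery Stage

*1) Noiseless data.* Put $p=1+L^{-2}$. Completing the square shows that $x(t)$ is $e^{-\pi t^2/(Lp)}$ times a positive $p$-periodic function. Therefore

$$
e^{\pi pn^2/L}\,\mathcal Hx(np)=\sum_k\alpha_kx(-\tau_k)\,\zeta_k^n,\qquad\zeta_k=e^{2\pi(\tau_k/L+jp\nu_k)}.\tag{6}
$$

Condition (3) implies $a<1-L^{-2}$, so $pa<1$. The modulus of $\zeta_k$ then determines $\tau_k$, and its argument determines $\nu_k$. Prony's method, applied with $n=0,\dots,2K-1$, proves Theorem 1(ii). This is the reduction of [5], adapted to a pulse train.

*2) Noisy data.* For $f=\sum c_ne_n$, define the weighted Hankel matrix

$$
\mathbf M(f)_{m,n}=\sqrt{\frac{(m+n)!}{2^{|m|+|n|}\,m!\,n!}}\;c_{m+n},\qquad |n|=n_1+n_2.
$$

The binomial theorem gives $\|\mathbf M(f)\|_{HS}=\|f\|$. In coordinates, $\mathbf M(\varphi_z)=\varphi_{z/\sqrt2}\,\varphi_{z/\sqrt2}^T$. This is the beam-splitter map of quantum optics, whose rank property appears in [14]. We combine it with a matrix pencil [15].

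**Table I. Delay–Doppler Recovery Algorithm**

1. Form $\widehat{\mathbf M}_0=\mathbf M(\widehat F)$ and $\widehat{\mathbf M}_1=\mathbf M(B\widehat F)$. Both vanish outside an $N^2\times N^2$ block.
2. Let $\mathbf U$ and $\mathbf V$ hold the $K$ leading left and right singular vectors of $\widehat{\mathbf M}_0$.
3. Return the eigenvalues $\hat\tau+j\hat\nu$ of $(\mathbf U^*\widehat{\mathbf M}_0\mathbf V)^{-1}\mathbf U^*\widehat{\mathbf M}_1\mathbf V$.

## IV. Sufficient Conditions for Identification

Cancellation can move the energy of a sum of Gaussians away from their centers. The first lemma limits this displacement in terms of the number of summands alone.

**Lemma 1.** *Let $f(u)=\sum_{k=1}^Jc_ke^{-M(u-u_k)^2}$, with $M>0$, $c_k\in\mathbb C$ and $u_k\in[-b,b]$. Then*

$$
\Big|\int u|f(u)|^2du\Big|\le\Big(b+\sqrt{(J-1)/M}\Big)\|f\|^2.
$$

*Proof.* By symmetry it suffices to bound the integral from above. Substitute $t=2\sqrt M(u-b)$. Then $f=e^{-t^2/4}E(t)$, where $E$ lies in the span of $e^{s_1t},\dots,e^{s_Jt}$, and we may assume $s_1<\dots<s_J\le0$. Let $\mathbb E$ denote expectation over a standard normal $t$. Let $m(s_1,\dots,s_J)$ be the maximum of $\mathbb E\,t|E|^2/\mathbb E|E|^2$ on this span. We must show that $m\le2\sqrt{J-1}$.

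Recall that a nonzero real exponential sum with $i$ terms has at most $i-1$ real zeros, counted with multiplicity. A maximizer $E$ can be taken real, and $(t-m)E$ is orthogonal to the span. If $(t-m)E$ had $i<J$ sign changes, a combination of $i+1$ of the exponentials would change sign at exactly those points. This would contradict orthogonality. So $E$ has exactly $J-1$ zeros, all simple.

Take $s'>s_J$. Choose a nonzero real sum $\widetilde E$ with exponents $s_2,\dots,s_J,s'$ that vanishes at those zeros. By the zero count, these zeros are simple, there are no others, and every coefficient of $\widetilde E$ is nonzero. Thus $q=E/\widetilde E$ extends to a continuous nonvanishing function that tends to $0$ at $+\infty$.

If $q$ took a value $c$ twice, the nonzero sum $E-c\widetilde E$ would have $J+1$ zeros, with multiplicity, and at most $J+1$ terms. Hence $q$ is injective and $q^2$ is decreasing. Multiplying a density by a decreasing function and renormalizing cannot increase its mean. Therefore

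$$
m(s_1,\dots,s_J)\le m(s_2,\dots,s_J,s').
$$

After $J$ such steps, $m\le m(\delta,2\delta,\dots,J\delta)$ for every $\delta>0$.

The last span has the basis $e^{\delta t}((e^{\delta t}-1)/\delta)^i$, $0\le i<J$, which tends to $t^i$ as $\delta\to0$. By dominated convergence, it remains to treat real polynomials $E$ of degree below $J$. For these, integration by parts and the Hermite expansion give $\mathbb E\,tE^2=2\,\mathbb E\,EE'\le2\sqrt{J-1}\,\mathbb E\,E^2$. ∎

**Proposition 1 (Relative Aliasing Bound).** *Under (3), every system with at most $2K$ paths in $Q$ satisfies*

$$
\|1_\Omega Z(\mathcal Hx)-F\|\le5.8\,e^{-\gamma^2}\|F\|.
$$

*Proof.* Put $J=2K$, $V=\operatorname{span}\{F_{\lambda_k}\}$ and $\rho=a/2+(\sqrt J+1)/\sqrt{\pi L}$. Condition (3) says that $\frac12-\rho\ge\gamma/\sqrt{\pi L}$, and it implies $\pi L\ge4J$.

*Step 1: First moments.* We claim that every unit vector $F\in V$ satisfies

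$$
|\langle uF,F\rangle|\le\rho,\qquad|\langle vF,F\rangle|\le\rho.\tag{7}
$$

The second bound is Lemma 1, applied for each fixed $u$.

For the first, write $A_2|_V=X+jY$ with $X$ and $Y$ Hermitian. Here $X$ is the compression of $v$ to $V$, so $\|X\|\le1/2$. In terms of the kernel $h$, $Y$ is the compression of multiplication by $-s/L$. Since

$$
\operatorname{tr}X^2-\operatorname{tr}Y^2=\operatorname{Re}\operatorname{tr}\big((A_2|_V)^2\big)=\sum_k\nu_k^2\ge0,
$$

we get $\|Y\|\le\sqrt J/2$. Thus $|\iint s|h|^2|\le L\sqrt J/2$.

Next, with $p=1+L^{-2}$,

$$
\frac{s^2}L+L(t-s-\tau)^2=\frac Lp(t-ps-\tau)^2+\frac{(t-\tau)^2}{Lp}.
$$

So for fixed $t$, Lemma 1 applies to $h$ in the variable $t-ps$, with $M=\pi L/p$ and centers $\tau_k$. Because $u=t-s=(t-ps)+s/L^2$,

$$
|\langle uF,F\rangle|\le\frac a2+\sqrt{\frac{p(J-1)}{\pi L}}+\frac{\sqrt J}{2L}\le\rho.
$$

The last step uses $p(J-1)\le J$ and $\pi J\le4L$. This proves (7).

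*Step 2: Exponential moments.* The space $V$ is invariant under $A_1$ and $A_2$. By (7), their Hermitian parts on $V$ have norm at most $\rho$. Hence $\|e^{t_1A_1+t_2A_2}|_V\|\le e^{\rho(|t_1|+|t_2|)}$ for real $t_1,t_2$. Checking on each $F_{\lambda_k}$ shows that

$$
e^{t_1A_1+t_2A_2}F(u,v)=e^{t_1u+t_2v+(t_1^2+t_2^2)/(4\pi L)}F\Big(u+\frac{t_1}{2\pi L},v+\frac{t_2}{2\pi L}\Big).
$$

A change of variables now gives

$$
\|e^{t_1u+t_2v}F\|\le e^{\rho(|t_1|+|t_2|)+(t_1^2+t_2^2)/(4\pi L)}\|F\|.\tag{8}
$$

For $m\in\mathbb Z^2$, choose $t_i=2\pi L\operatorname{sgn}(m_i)(|m_i|-\frac12-\rho)$. When $m_i\ne0$, we have $\sqrt{\pi L}(|m_i|-\frac12-\rho)\ge\gamma|m_i|$. Thus (8) yields

$$
\|F\|_{L^2(\Omega+m)}\le e^{-\gamma^2(m_1^2+m_2^2)}\|F\|.
$$

Since $e^{-\gamma^2}\le1/60$, these bounds sum over $m\ne0$ to at most $4.1e^{-\gamma^2}\|F\|$.

*Step 3: Aliasing.* Poisson summation gives

$$
Z(\mathcal Hx)(u,v)=\sum_{m\in\mathbb Z^2}e^{-j2\pi m_1v}F(u+m_1,v+m_2).
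$$

The error therefore has norm at most $4.1e^{-\gamma^2}\|F\|$ on $\Omega$, and the same bound holds outside $\Omega$. Finally, $4.1\sqrt2<5.8$. ∎

We next control the effect of keeping finitely many measurements.

**Lemma 2.** *Let $F$ be a combination of at most $J$ states $\varphi_{z_k}$, with $|z_{k,1}|,|z_{k,2}|\le r$ and $r^2\ge J$. For $i=1,2$ and $l\ge9e^3r^2$, the component of $F$ in $\operatorname{span}\{e_n:n_i=l\}$ has norm at most $e^{-l}\|F\|$.*

*Proof.* Write $b_k=z_{k,i}$. For every $l$, the component can be identified with $(l!)^{-1/2}\sum_kb_k^lg_k$, where the vectors $g_k$ do not depend on $l$. For a polynomial $P$, let $\Lambda(P)=\sum_kP(b_k)g_k$. For $d<J$,

$$
\|\Lambda(b^d)\|\le\sqrt{d!}\,\|F\|\le r^d\|F\|,\quad\text{so}\quad\Big\|\Lambda\Big(\prod_{k\le d}(b-b_k)\Big)\Big\|\le(2r)^d\|F\|.
$$

In Newton's interpolation formula for $b^l$ at the nodes $b_k$, the coefficient of this product is a sum of $\binom ld$ monomials of degree $l-d$ in the nodes. Hence

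$$
\|\Lambda(b^l)\|\le\sum_d\binom ldr^{l-d}(2r)^d\|F\|\le(3r)^l\|F\|.
$$

Now use $l!\ge(l/e)^l$. ∎

*Proof of Theorem 1.* Gaussian integration and Poisson summation give the ambiguity function of (2):

$$
\int x(t-\tfrac\tau2)x(t+\tfrac\tau2)e^{j2\pi\nu t}dt=\sum_{d,m\in\mathbb Z}(-1)^{dm}e^{-\frac\pi2[L(\tau-d)^2+L(\nu-m)^2+(d^2+\nu^2)/L]}.
$$

Let $c_{dm}$ be the summand at the origin. Differentiating twice gives

$$
\mathcal W^2=L-\frac{\pi L^2}{\|x\|^2}\sum d^2c_{dm},\qquad\mathcal T^2=L+\frac1L-\frac{\pi L^2}{\|x\|^2}\sum m^2c_{dm}.
$$

Both sums are positive, because $\sum_n(\pm1)^ne^{-cn^2}>0$ for every $c>0$. So $\mathcal{TW}<L+1$.

Part (i) is Proposition 1 applied to $\mathcal H-\mathcal H'$, since $Z$ is unitary. Part (ii) follows from (6).

For (iii), apply Lemma 2 with $r^2=\pi L$ and sum over $l\ge N$. Both $(I-P_N)F$ and $B(I-P_N)F$ have norm at most $e^{-N/2}\|F\|\le0.2e^{-\gamma^2}\|F\|$. Also, $\|BP_N\|\le2\sqrt{N/(\pi L)}\le28$. Proposition 1 then gives

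$$
\|\widehat F-F\|\le\eta,\qquad\|B(\widehat F-F)\|\le30\eta.\tag{9}
$$

The first inequality is (iii).

For (iv), let $\boldsymbol\Phi$ have columns $\varphi_{z_k/\sqrt2}$. Put $\mathbf D=\operatorname{diag}(\beta_k)$ and $\boldsymbol\Lambda=\operatorname{diag}(\tau_k+j\nu_k)$. Then

$$
\mathbf M(F)=\boldsymbol\Phi\mathbf D\boldsymbol\Phi^T,\qquad\mathbf M(BF)=\boldsymbol\Phi\mathbf D\boldsymbol\Lambda\boldsymbol\Phi^T.
$$

We have $z_k\cdot\bar z_l/2=\lambda_k^T\mathbf C\lambda_l$, where

$$
\mathbf C=\frac{\pi L}2\begin{pmatrix}1&-j/L\\ j/L&1+L^{-2}\end{pmatrix}\succeq\frac\pi2(L-1)\mathbf I\succeq L\mathbf I.
$$

By (5), the Gram matrix of $\boldsymbol\Phi$ is therefore the entrywise product of the matrix defining $\sigma^2$ and a positive semidefinite matrix with unit diagonal. Schur's product theorem gives $\boldsymbol\Phi^*\boldsymbol\Phi\succeq\sigma^2\mathbf I$. So the $K$th singular value of $\mathbf M(F)$ is at least $\sigma^2\min_k|\alpha_k|$.

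By (9), the best rank-$K$ approximation of $\widehat{\mathbf M}_0$ is within $2\eta$ of $\mathbf M(F)$. Every unit vector in the range of $\boldsymbol\Phi$ is thus within $2\theta\le1/2$ of the range of $\mathbf U$. Hence $\mathbf U^*\boldsymbol\Phi$ has smallest singular value at least $\sigma\sqrt3/2$. The same holds for $\boldsymbol\Phi^T\mathbf V$. Using (9) again,

$$
\mathbf U^*\widehat{\mathbf M}_i\mathbf V=(\mathbf U^*\boldsymbol\Phi)\,\mathbf D(\boldsymbol\Lambda^i+\mathbf E_i)\,(\boldsymbol\Phi^T\mathbf V),\qquad i=0,1,
$$

with $\|\mathbf E_0\|\le4\theta/3$ and $\|\mathbf E_1\|\le40\theta$. The matrix in Table I is therefore similar to

$$
\boldsymbol\Lambda+(\mathbf I+\mathbf E_0)^{-1}(\mathbf E_1-\mathbf E_0\boldsymbol\Lambda).
$$

The second term has norm at most $62\theta$. The Bauer–Fike theorem places all eigenvalues in the stated discs. Scaling that term continuously to zero gives the count in each component. ∎

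## V. Conditions for Overspread Systems

### A. Sufficiency

The next lemma shows that a $J$-path system has a well-behaved expansion even when its own amplitudes are enormous and nearly cancel.

**Lemma 3.** *Let $F$ be a unit-norm combination of at most $J$ coherent states, and let $c(z)=\langle F,\varphi_z\rangle$. Then $\int|c|\,d\mu\le C\sqrt J\ln(2J)$.*

*Proof.* By (5), for each integer $n\ge2$ the map $\varphi_z\mapsto\varphi_{z/\sqrt n}^{\otimes n}$ extends to a linear isometry. Let $P$ project onto the span of the $\varphi_{z_k/\sqrt n}$. The image of $F$ lies in the range of $P^{\otimes n}$, so $|c(z)|\le\|P\varphi_{z/\sqrt n}\|^n$. Therefore

$$
\int|c|^{2/n}d\mu\le n^2\operatorname{tr}P\le n^2J.
$$

Since $\int|c|^2d\mu=1$, Hölder's inequality gives $\int|c|\,d\mu\le(n^2J)^{n/(2n-2)}$. Take $n=2+\lceil\ln J\rceil$. ∎

We use two published results. The first is [8, Theorem 3.1], combined with Dudley's entropy bound. For a set $\mathcal A$ of matrices of unit Hilbert–Schmidt norm and a standard Gaussian vector $\xi$,

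$$
\mathbb E\sup_{G\in\mathcal A}\big|\|G\xi\|^2-1\big|\le C(\Gamma+\Gamma^2),\qquad\Gamma=\sup_{G\in\mathcal A}\|G\|+\int_0^\infty\!\sqrt{\ln\mathcal N(\delta)}\,d\delta.\tag{10}
$$

Here $\mathcal N(\delta)$ is the covering number of $\mathcal A$ in operator norm. The bound is dimension-free. It therefore extends to countable sets of Hilbert–Schmidt operators, by finite-rank approximation of finite subsets.

The second result is that the Schatten $q$-norm $\|\cdot\|_q$, $q\ge2$, has type-2 constant $O(\sqrt q)$ [16]. Consequently, an average of $m$ i.i.d. operators of $q$-norm at most $b$ deviates from its mean by at most $Cb\sqrt{q/m}$ in expected $q$-norm.

*Proof of Theorem 2(i).* Let $\mathcal A$ consist of the operators $\mathcal HR$ with at most $2K$ paths in $Q$ and $\|\mathcal H\|_L=1$. By continuity in the parameters, the supremum in (10) may be taken over a countable subset.

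The state $\varphi_z$ is the delay–Doppler image of an operator $R_z$ of the form $S_\lambda RS_{\lambda'}$, up to a phase. We have $\|R\|\le\sqrt{2/L}$ and $\|R\|_{HS}=1$. Thus $\|R_z\|_q\le C/\sqrt L$ for $q=2+\ln L$. By (5) and Lemma 3, each $G\in\mathcal A$ can be written as

$$
G=\int c(z)R_z\,d\mu(z),\qquad1\le\int|c|\,d\mu\le\beta:=C\sqrt K\ln L.
$$

In particular, $\|G\|\le\beta\sqrt{2/L}$.

We bound $\mathcal N(\delta)$ by Maurey's sampling method. Let $L^{-4}\le\delta\le\beta\sqrt{2/L}$. Draw $m=\lceil C\beta^2\ln L/(L\delta^2)\rceil$ points with density proportional to $|c|$. With probability at least $3/4$, the corresponding unbiased average is within $\delta/2$ of $G$.

The integral $\int|z||\langle e_n,\varphi_z\rangle|\,d\mu$ grows polynomially in $n$. So Lemma 2, with $r^2=\pi L^3$, gives $\int|z||c|\,d\mu\le L^C$. By Markov's inequality, with probability at least $3/4$ all the sampled points lie in a ball of radius polynomial in $L$. Rounding the points and coefficients to a grid of inverse-polynomial mesh changes the average by at most $\delta/2$. Hence

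$$
\ln\mathcal N(\delta)\le Cm\ln L\le C\beta^2\ln^2L/(L\delta^2).
$$

For $\delta<L^{-4}$, Lemma 2 and a volume bound give $\ln\mathcal N(\delta)\le C(L^3+\ln(1/\delta))^2\ln(1/\delta)$. Integrating over both ranges,

$$
\Gamma\le C\sqrt{K/L}\,\ln^3L.
$$

For a large enough constant in the theorem, (10) gives (4) with probability at least $3/4$. On this event $\|x\|\ge1/2$. The unnormalized second moments of $x$ in time and frequency have expectations $(L+1/L)/(4\pi)$ and $L/(4\pi)$. Markov's inequality completes the proof. ∎

### B. Necessity

An overspread system can nearly annihilate any probe locally in the time–frequency plane. We repeat one such local system at the vertices of a combinatorial cube, which makes its spreading function compressible. This use of cubes follows the idea of Bourgain's lower bound for subsets of the Walsh system, presented in [17].

*Proof of Theorem 2(ii).* Constants may depend on $a$ and $\kappa$. Assume that $K\ge2$ and that $L$ is large.

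For $\psi\in L^2(Q)$, let $\mathcal H_\psi=\int\psi(\lambda)S_\lambda\,d\lambda$, so that $\|\mathcal H_\psi\|_{HS}=\|\psi\|$. For $z\in\mathbb R^2$, put $\chi_z(\tau,\nu)=e^{j2\pi(z_2\tau-z_1\nu)}$ and $x_z=S_z^*x$. The commutation relation and Moyal's identity give

$$
S_z\mathcal H_\psi S_z^*=\mathcal H_{\chi_z\psi},\qquad\int\|Gx_z\|^2dz=\|G\|_{HS}^2.\tag{11}
$$

Set $\varepsilon_0=1/(320\kappa^2)$.

*Step 1: Local annihilation.* We use a dimension count in the manner of [2]. The functions $\psi_b=\chi_b/a$, with $b\in a^{-1}\mathbb Z^2$ and $|b|\le r$, are orthonormal on $Q$. Their span $\mathcal V$ has dimension $D\sim\pi a^2r^2$. Let $P$ project $L^2(\mathbb R)$ onto the first $\lceil\pi ar^2\rceil$ Hermite functions. Since $a>1$, we have $D-\operatorname{rank}P\ge cD$ for some $c>0$ and all large $r$. Moreover,

$$
\sup_{|b|\le r}\|(I-P)\mathcal H_{\psi_b}\|_{HS}=\sup_{|b|\le r}\|(I-P)S_b\mathcal H_{\psi_0}\|_{HS}\to0\quad(r\to\infty).
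$$

To see this, approximate $\mathcal H_{\psi_0}$ by an operator whose range is spanned by finitely many time–frequency shifts of $\phi(t)=2^{1/4}e^{-\pi t^2}$. The squared moduli of the Hermite coefficients of $S_b\phi$ form a Poisson distribution of mean $\pi|b|^2$. Its mass beyond $\pi ar^2$ tends to zero uniformly for $|b|\le r+O(1)$.

For each $z$, the subspace $\{\psi\in\mathcal V:P\mathcal H_\psi x_z=0\}$ has dimension at least $cD$. Averaging over an orthonormal basis of it gives

$$
\min_{\psi\in\mathcal V,\,\|\psi\|=1}\|\mathcal H_\psi x_z\|^2\le\frac1{cD}\sum_b\|(I-P)\mathcal H_{\psi_b}x_z\|^2.
$$

By (11), we can fix $r$, independently of $x$ and $L$, so that this minimum has integral at most $\varepsilon_0$.

*Step 2: One annihilator for many points.* Let $\Sigma$ be the centered square of area $L$. By Markov's inequality and (11), on at least a quarter of $\Sigma$ the minimum is at most $2\varepsilon_0/L$ and $\sum_b\|\mathcal H_{\psi_b}x_z\|^2\le4D/L$. Fix a finite $\sqrt{\varepsilon_0/(2D)}$-net of the unit sphere of $\mathcal V$. Some element $\psi$ of the net then satisfies

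$$
\|\mathcal H_{\chi_z\psi}x\|^2\le8\varepsilon_0/L\qquad(z\in E)\tag{12}
$$

on a set $E\subset\Sigma$ of area at least $\delta L$. Here $\delta>0$ depends only on $a$ and $\kappa$.

Direct integration gives

$$
\langle F_\lambda,F_{\lambda'}\rangle=e^{j\pi(\nu-\nu')(\tau+\tau')}e^{-\frac\pi2[L|\lambda-\lambda'|^2+(\nu-\nu')^2/L]}.
$$

Substituting $\lambda-\lambda'=\zeta/\sqrt L$ and using dominated convergence, we find $L\|\mathcal H_{\chi_z\psi}\|_L^2=2e^{-2\pi|z|^2/L}+o(1)$. This holds uniformly in $z$ and over the net. Since $2e^{-\pi}>1/20$,

$$
\|\mathcal H_{\chi_z\psi}\|_L^2\ge1/(20L)\qquad(z\in\Sigma).\tag{13}
$$

*Step 3: A cube in $E$.* The mean of $|1+e^{jt}|$ is $4/\pi$, and $8/\pi^2<2^{-3/10}$. Fix a trigonometric polynomial $T(t)\ge|1+e^{jt}|$, of degree $n_0$, whose mean $\mu_0$ satisfies $\mu_0^2/2\le2^{-3/10}$. Let $d$ be the largest integer with $2^d\le\ln L/(4\ln(8/\delta))$.

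Starting from $E_0=E$, we choose $h_1,\dots,h_d$ and put $E_i=E_{i-1}\cap(E_{i-1}-h_i)$. We require that the densities $\delta_i=|E_i|/L$ satisfy $\delta_i\ge\delta_{i-1}^2/8$, and that

$$
\Big|\sum_in_ih_i\Big|\ge L^{1/4}\quad\text{for all nonzero }n\in\{-n_0,\dots,n_0\}^d.\tag{14}
$$

Inductively, $\delta_{i-1}\ge8(\delta/8)^{2^{i-1}}\ge L^{-1/4}$. The function $h\mapsto|E_{i-1}\cap(E_{i-1}-h)|$ has integral $\delta_{i-1}^2L^2$, is bounded by $\delta_{i-1}L$, and is supported in a square of area $4L$. The choices of $h_i$ excluded by (14) have area at most $\pi\sqrt L(2n_0+1)^d$. Since $d=O(\ln\ln L)$, they carry at most half of the integral. So a suitable $h_i$ exists.

Choose $z\in E_d$. Then $z_I=z+\sum_{i\in I}h_i$ lies in $E$ for every $I\subset\{1,\dots,d\}$.

*Step 4: A compressible system.* Consider the quadratic form $\mathcal Q(\mathcal H)=\|\mathcal Hx\|^2-\kappa^{-2}\|\mathcal H\|_L^2$. For independent uniform signs $s_i$, put

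$$
\Psi=\psi\chi_z\prod_{i=1}^d(1+s_i\chi_{h_i}).
$$

Cross terms vanish on averaging over the signs. By (12) and (13),

$$
\mathbb E\,\mathcal Q(\mathcal H_\Psi)=\sum_I\mathcal Q(\mathcal H_{\chi_{z_I}\psi})\le-\frac{2^d}{40\kappa^2L}.
$$

Fix signs for which $\mathcal Q(\mathcal H_\Psi)$ obeys this bound.

Now bound each $|1+s_i\chi_{h_i}|$ using $T$, and expand the product. The constant term is $\mu_0^d$. By (14), every other character has integral over $Q$ of modulus at most $aL^{-1/4}$. Their coefficients have absolute sum at most $C^d$. Since $\|\psi\|_\infty\le\sqrt D/a$, we conclude that $\|\Psi\|_{L^1}\le C\mu_0^d$.

*Step 5: Reduction to $K$ paths.* We use Maurey's method as in [18]. Draw $\lambda_1,\dots,\lambda_K$ independently with density proportional to $|\Psi|$, and set

$$
\mathcal H=\frac{\|\Psi\|_{L^1}}K\sum_k\frac{\Psi(\lambda_k)}{|\Psi(\lambda_k)|}S_{\lambda_k}.
$$

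By hypothesis $\mathcal Q(\mathcal H)\ge0$, while $\mathcal Q(S_\lambda)\le1$. Therefore

$$
0\le\mathbb E\,\mathcal Q(\mathcal H)\le(1-1/K)\,\mathcal Q(\mathcal H_\Psi)+\|\Psi\|_{L^1}^2/K.
$$

It follows that $K-1\le CL(\mu_0^2/2)^d\le CL(\ln L)^{-3/10}$. ∎

## VI. Discussion

Linear growth in $K$ is needed for stable amplitude estimation, even if the pairs are known and favorably placed.

**Proposition 2.** *Let $a\le1$, and let $x$ have unit energy and $\mathcal T,\mathcal W\ge a$. Suppose that some $K$ pairs in $Q$ satisfy $\|\sum_k\alpha_kS_{\lambda_k}x\|\ge\|\alpha\|/\kappa$ for all $\alpha\in\mathbb C^K$. Then $\mathcal{TW}\ge K/(1+\sqrt{2\pi}\kappa)^2$.*

*Proof.* Apply $|e^{jt}-1|\le|t|$ about the time and frequency centroids of $x$. For $k\ne l$, this gives

$$
\frac{\sqrt2}\kappa\le\min_{|\omega|=1}\|S_{\lambda_k}x-\omega S_{\lambda_l}x\|\le\sqrt\pi\big(|\tau_k-\tau_l|\mathcal W+|\nu_k-\nu_l|\mathcal T\big).
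$$

Partitioning $Q$ into rectangles yields $K\le(1+\sqrt{2\pi}\kappa a\mathcal W)(1+\sqrt{2\pi}\kappa a\mathcal T)$. Each of $1$, $a\mathcal W$, $a\mathcal T$ and $a^2\mathcal{TW}$ is at most $\mathcal{TW}$. ∎

The table lists the closest guarantees. The time–bandwidth products in [1], [7] and [8] refer to supports or Nyquist sample counts. Ours are root-mean-square quantities, and Remark 1 relates the two.

| Result | Time–bandwidth product $L$ | Restriction on the scene | Noise guarantee |
|---|---|---|---|
| [1] | order $K^2$ | area $\ll1$ | none proved |
| [7] | order $K\ln^3L$ | separated pairs, random signs | main theorem is noiseless |
| [8] | order $K\ln^2K\ln^2L$ | pairs on a grid | uniform on the grid |
| Theorem 1 | order $K$ | area $<1$ | uniform over all scenes |
| Theorem 2(i) | order $K\ln^6L$ | area $\le L^2$ | uniform over all scenes |

The stability theorem of Vlačić, Aubel and Bölcskei [9] concerns separated supports of density below $1/2$, and its constants depend on the class of supports. Here all $K$ pairs may occupy an arbitrarily small region, and the constants in (4) do not change.

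Separation-free results are known for one-dimensional sums of sinusoids. They include leverage bounds under Gaussian weights [19], which are the nearest analogue of (8), as well as extrapolation bounds [20] and learning algorithms [21]. The lifted isometry of [22] uses a measurement matrix with independent Gaussian entries, which a single probe does not provide.

Three questions remain open here. We do not treat area exactly one. Theorem 2 leaves a gap between the logarithmic exponents $3/10$ and $6$. Theorem 2(i) is also a stability statement only, and we make no claim about running time in that regime.

## VII. Application: Super-Resolution Radar

In our units, the matched-filter resolution of (2) is of order $1/\sqrt L$ in each coordinate. Targets may form clusters well below this scale. The following bound shows that $\sigma$ then depends on the size of a cluster and not on the total number of targets.

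**Proposition 3.** *Suppose that the points $\sqrt L\lambda_k$ are at least $\delta\le1$ apart and can be divided into clusters of at most $\ell$ points. Suppose that each cluster lies in a unit disc, and that the centers of these discs are at least $2\sqrt\ell+5$ apart. Then*

$$
\sigma^2\ge\frac1{2e\ell}\Big(\frac\delta{1+\sqrt{2\ell}}\Big)^{2\ell-2}.
$$

*Proof.* Let $g(q)=\sqrt{2/\pi}\,e^{-|q|^2}$ on $\mathbb R^2$, and let $q_k=\sqrt L\lambda_k$. The matrix defining $\sigma^2$ is the Gram matrix of the functions $g(\cdot-q_k)$. Split $f=\sum_kc_kg(\cdot-q_k)$ into its cluster sums $f_i$, with centers $o_i$.

Put $\rho=1+\sqrt\ell$. For any unit vector $\omega$, Lemma 1 and the argument leading to (8) give

$$
\|e^{t\omega\cdot(q-o_i)}f_i\|\le e^{\rho|t|+t^2/4}\|f_i\|.
$$

Apply this with opposite signs of $t$ along the line joining two centers at distance $d$. The Cauchy–Schwarz inequality, with $t=d-2\rho$, yields

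$$
|\langle f_i,f_{i'}\rangle|\le e^{-(d-2\rho)^2/2}\|f_i\|\|f_{i'}\|.
$$

At most $(2n+3)^2$ centers lie within $(n+1)(2\rho+3)$ of a given one. Since $\sum_{n\ge1}(2n+3)^2e^{-9n^2/2}<1/2$, we obtain $\|f\|^2\ge\frac12\sum_i\|f_i\|^2$.

Now center one cluster at the origin and regard its points as complex numbers. In coordinates $q=(u,v)$, the operator $b=(u+\partial_u/2)+j(v+\partial_v/2)$ has eigenvalue $q_k$ on $g(\cdot-q_k)$. Also, $\|(b^*)^ng\|^2=2^nn!\le(2\ell)^n$ for $n<\ell$. Let $P_k$ be the Lagrange polynomial that equals one at $q_k$ and zero at the other points of the cluster. Then

$$
|c_k|e^{-|q_k|^2/2}=|\langle f_i,P_k(b)^*g\rangle|\le\Big(\frac{1+\sqrt{2\ell}}\delta\Big)^{\ell-1}\|f_i\|.
$$

Squaring and summing over all points proves the claim. ∎

Theorem 1(iv) therefore locates the targets with error at most

$$
C_\ell\,\delta^{-(2\ell-2)}\,\eta/\min_k|\alpha_k|
$$

whenever $\theta\le1/4$. The exponent $2\ell-2$ is the one in the minimax location rate for one-dimensional clusters [23]. We do not claim that the dependence on $L$ is optimal.

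As an illustration, the $L$-band radar considered in [1] has $\tau_{max}=50\,\mu$s and $\nu_{max}=445$ Hz, so $a\approx0.149$. For $K=100$ and $\varepsilon=10^{-3}$, condition (3) holds with $L=576$.

## VIII. Conclusion

One Gaussian pulse train, with time–bandwidth product proportional to $K$, stably identifies every underspread system with $K$ paths. The guarantee is unaffected by collisions or cancellation among the paths, and it comes with polynomial-time estimators. Above unit area, the same stability is available at a polylogarithmic extra cost, and some power of a logarithm is unavoidable.
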